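# Exact multiplicities of $E_8$ flavour multiplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the BPS indices on a D3-brane near an $E_8$ 7-brane. For every primitive charge, the generating function of its multiples, with all eight flavour fugacities, is read off from the unique Laurent polynomial solution of the five-dimensional $E_8$ Seiberg–Witten equation with prescribed leading terms. For multiples of the quark charge this reduces to the condition that a sextic has two double roots. At trivial fugacities we solve the condition in closed form. The index of charge $(n,0)$ grows like $n^{-5/2}\Lambda^n$, where $\Lambda+\Lambda^{-1}=70+72\sqrt5$.

## 1 Introduction

A D3-brane near a 7-brane of type $E_8$ carries an $\mathcal N=2$ superconformal theory with $E_8$ flavour symmetry [1]. Its BPS particles are string junctions joining the D3-brane to the ten elementary 7-branes into which the singularity splits. This picture shows readily which charges are allowed. It is much harder to tell how many states carry each charge.

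Building on [2], Imamura [3] constructed the configurations which complete the quarks to a $\mathbf{248}$, and suggested that they are bound states of two dyons. Selection rules for general charges were given in [4,5]. Distler, Martone and Neitzke [6] used them to list the $E_8$ representations that should occur, but their method gives no multiplicities.

For the $E_6$ and $E_7$ theories, multiplicities along a few rays of the charge lattice were computed from spectral networks [7,8]. Along the shortest ray, and without flavour fugacities, the generating functions are known in closed form. The $E_8$ case was posed as a problem in [7], and to our knowledge its indices have not been determined.

The first purpose of this paper is to determine them, for all electromagnetic and flavour charges (Theorem 1). The second is to find explicitly the whole tower which begins with the $\mathbf{248}$ of [3] (Theorems 2 and 3).

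We assume one physical input: the indices are generated from the elementary strings by the Kontsevich–Soibelman wall-crossing formula [9]. The rest is derived from this. Our tools are the theta functions of [10,11], which count framed BPS states of line operators [12]. Equations among theta functions have been derived from wall data for other del Pezzo surfaces [13,14,15]. We go in the opposite direction and use the equation to determine the walls, much as constraints on framed states are used in [7,8].

## 2 String junctions on ten 7-branes

In this section we construct three generating functions of strings and find their form near each ray of the charge lattice. Then we show that they satisfy one polynomial equation.

### 2.1 Three stacks of 7-branes

We split the singularity into three stacks of $(a_1,a_2,a_3)=(2,3,5)$ branes. Their charges $m_i\in\mathbb Z^2$ satisfy $m_1+m_2+m_3=0$ and $m_i\wedge m_{i+1}=1$, with indices taken mod 3. This is the configuration of type $II^*$ in [16].

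At a fixed phase of the central charge, BPS strings are straight lines in affine coordinates. Each 7-brane can be slid to infinity along its own line without changing the junctions that reach a distant D3-brane [10, §3]. We are left with a plane containing three lines $\mathbb Rm_i$, which carry the functions
$$f_i=\prod_{j=1}^{a_i}(1+t_{ij}z^{m_i}).$$
The formal variable $t_{ij}$ counts prongs on the $j$-th brane of the $i$-th stack.

Crossing a wall parallel to $m$ with function $g$, in the direction of increasing $m\wedge Q$, acts by
$$z^n\mapsto z^n g^{\,n\wedge m}.\tag{1}$$
Junctions supply outgoing rays $\mathbb R_+m$, whose functions $g_m$ are series in $t$ and $z^{-m}$. The half-line $\mathbb R_+m_i$ is called incoming, and we include the other half of that line in $g_{-m_i}$.

A *broken line* is a piecewise straight path from infinity to a point $Q$. Each segment carries a monomial $cz^n$ and has velocity $-n$. At a wall, the monomial may be replaced by any term of its image under the crossing.

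Let $D_i$ be the boundary line of $\mathbb P^2\supset(\mathbb C^*)^2$ along which $z^n$ vanishes to order $m_i\wedge n$. Let $Y$ be the blow-up of $\mathbb P^2$ at the ten points $z^{m_i}=-1/t_{ij}$ of $D_i$. We use three known facts.

* **(F1)** There is a unique set of outgoing rays for which the product of crossings around every loop is trivial [9,17]. If the three lines are displaced parallel to themselves, the same holds, with new rays starting at intersection points. To any fixed order in $t$, the displacement does not affect the diagram or its broken line sums far from the origin.
* **(F2)** The sum of the final monomials of all broken lines with initial monomial $z^n$ has non-negative coefficients. It changes by (1) when $Q$ crosses a wall [11, Theorems 1.13 and 3.5].
* **(F3)** Each coefficient of $\log g_m$ is a multiple of a genus zero relative Gromov–Witten invariant of $Y$, so only effective curve classes contribute [17, Theorem 5.4], [10, §3].

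The charge fixes the intersection numbers of such a class with the $D_i$. For generic $t$ the divisor $15D_1+10D_2+6D_3$ is ample. Hence only finitely many classes contribute to each charge.

### 2.2 Unfolding the plane

We now restore the monodromy, following [10]. Put $\Pi_i=\prod_jt_{ij}$ and
$$\kappa_1=\Pi_1^{-7}\Pi_2^{-5}\Pi_3^{-3},\qquad \kappa_2=\Pi_1^{-5}\Pi_2^{-3}\Pi_3^{-2},\qquad \kappa_3=\Pi_1^{-3}\Pi_2^{-2}\Pi_3^{-1},$$
so that $\kappa_1\kappa_2\kappa_3\Pi_i=\kappa_i^{a_i}$.

In a second plane, let $R(p,q)=(-q,p+q)$, which has order six, and let
$$v_3=(1,0),\qquad v_1=(2,1),\qquad v_2=(1,1).$$
The vectors $R^jv_i$ cut this plane into eighteen sectors. The two neighbours of $v_i$ add up to $(a_i-1)v_i$. We identify each sector linearly with one of the three sectors between the $m_i$, setting $w^{R^jv_i}=\kappa_iz^{m_i}$ for its two edges.

Crossing the incoming half-line $\mathbb R_+m_i$ anticlockwise gives
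$$z^{m_{i-1}}\mapsto \Pi_i\,z^{(a_i-1)m_i-m_{i+1}}\prod_j(1+t_{ij}^{-1}z^{-m_i}).$$
In the variables $w$, the monomial prefactor is exactly the identification between adjacent sectors. Only the product remains, and it is an outgoing wall function.

Thus all walls in the unfolded plane are outgoing, and the diagram is invariant under $R$. The ray of a primitive charge $\gamma$ carries a series $F_\gamma$ in $\zeta=w^{-\gamma}$. It equals $g_m$, multiplied by the above product if $m=m_i$.

Give $t_{ij}$ the grading $-m_i$ and $z^n$ the grading $n$. The wall functions and the $w^n$ are neutral. So the coefficients involve only monomials $t^\lambda$ with the same total number $N$ of prongs on each stack. With $\lambda^2=\sum\lambda_{ij}^2-N^2$, these $\lambda$ form the $E_8$ lattice. By (F3) the coefficients of $F_\gamma$ lie in the ring $\mathcal A$ of finite sums of the $t^\lambda$. The BPS indices are defined by
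$$F_\gamma=\prod_{n\ge1}\prod_\lambda\bigl(1-(-\zeta)^nt^\lambda\bigr)^{n\,\Omega(n\gamma,\lambda)},\qquad \Omega(n\gamma)=\sum_\lambda\Omega(n\gamma,\lambda)\,t^\lambda.\tag{2}$$
The quark charge is the shortest charge, $(1,0)$.

### 2.3 Broken lines near a ray

Let $\Theta_i$ be the sum over broken lines with initial monomial $\kappa_iz^{m_i}$. In the unfolded plane such a line starts with one of the six monomials in
$$H_i=\sum_{j=0}^5w^{R^jv_i}.$$
Put $h_i(u)=\max_j\,u\wedge R^jv_i$. These functions are invariant under $R$ and linear on each sector, with the values in Table 1. The maximum is attained only once, unless $u$ is parallel to some $R^jv_i$.

| $u$ | $h_1$ | $h_2$ | $h_3$ |
|---|---|---|---|
| $v_1$ | 7 | 5 | 3 |
| $v_2$ | 5 | 3 | 2 |
| $v_3$ | 3 | 2 | 1 |

*Table 1. The functions $h_i$ on the edges of the sectors.*

Fix a primitive $\gamma$, choose $\gamma'$ with $\gamma\wedge\gamma'=1$, and put $P=w^{\gamma'}$. The *degree* of $w^n$ is its power of $P$, namely $\gamma\wedge n$. For real $\sigma$ put $u_\sigma=\sigma\gamma-\gamma'$ and $|w^n|_\sigma=\exp(u_\sigma\wedge n)$. Thus $|\zeta|_\sigma=e^{-1}$ and $|P|_\sigma=e^\sigma$. The norm of a series is the largest norm of a monomial occurring in it.

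Let $Q$ approach the ray of $\gamma$ from the anticlockwise side, order by order in $t$. We claim that $\Theta_i$ becomes a Laurent polynomial in $P$ over $\mathcal A((\zeta))$ with the following properties, where $k_i=h_i(\gamma)$ and $F=F_\gamma$.

* **(A)** Its degrees lie between $-k_i$ and $k_i$. Its top part equals that of $H_i$, and its bottom part is $F^{k_i}$ times that of $H_i$.
* **(B)** $|\Theta_i-H_i|_\sigma<|H_i|_\sigma$ for every real $\sigma$.

To see this, take a line with initial exponent $n$ which moves clockwise around the origin. On each segment, its position $Q'$ and exponent $n'$ satisfy $Q'\wedge n'>0$. A bend subtracts a positive multiple of $Q'$ from $n'$, and so turns $n'$ anticlockwise. The line therefore sweeps an angle less than $\pi$.

In the limit, $n$ lies at an angle in $(0,\pi]$ from $\gamma$, and the final exponent $n'$ lies between $n$ and $-\gamma$. The difference $n-n'$ is a sum of charges strictly between $\gamma$ and $n$. It follows that $0\le\gamma\wedge n'\le\gamma\wedge n$, with equality on the right only for the unbent line. A given $n'$ arises from finitely many sequences of bends, so its coefficient lies in $\mathcal A$.

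Next let $\varphi=u_\sigma\wedge\cdot\,$, so that $\varphi(\gamma)=1$. If $\varphi(n)\ge0$, then $\varphi$ is positive on all the subtracted charges, and a bent line has $\varphi(n')<\varphi(n)$. If $\varphi(n)<0$, then $\varphi(n')<0$. In both cases a bent line has norm less than $|H_i|_\sigma$.

Lines moving anticlockwise are treated in the same way, except that they can also bend on the ray of $\gamma$ itself. This does not affect the estimate of the norm, and it multiplies the part of degree $-k$ by $F^k$. Finally, each monomial of $H_i$ gives exactly one unbent line. This proves (A) and (B).

### 2.4 The $E_8$ surface

We have $D_i^2=1-a_i$ on $Y$. Contracting $D_1$ and then $D_2$ gives a del Pezzo surface $S$ of degree one. The image $D$ of $D_3$ is a nodal anticanonical curve, which pulls back to $3D_1+2D_2+D_3$. Let $L_k=H^0(S,kD)$, of dimension $1+k(k+1)/2$. We first show that
$$\Theta_1\in L_3,\qquad\Theta_2\in L_2,\qquad\Theta_3\in L_1,\tag{3}$$
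working over the fraction field of $\mathbb C[[t]]$.

As in [15], displace the three lines to $\ell_i(Q)=1+m_i\wedge Q=0$. By induction on the order, a wall with $d_i$ prongs on the $i$-th stack lies on the line $\sum d_i\ell_i=0$. So the triangle $\{\ell_i>0\}$ contains no wall, and its open sides meet only the initial lines. We evaluate $\Theta_i$ in this triangle.

Move from the origin to infinity in the direction $m_j$. A wall crossed at $\tau m_j$, with exponent $n=\sum d_im_i$, satisfies $m_j\wedge n=\sum d_i/\tau>0$. Such crossings do not change the lowest order along $D_j$, and neither do walls parallel to $m_j$. By (A), the pole of $\Theta_i$ along $D_j$ has order at most $h_i(v_j)$. In particular, $\Theta_i$ is a Laurent polynomial in $z$.

Let $\theta$ be its part of order $-k<0$ along $D_j$. Just outside the $j$-th side of the triangle, $\theta$ becomes $\theta'=\theta f_j^{-k}$. By (F2) there is no cancellation in $\theta=\theta'f_j^k$, so $\theta'$ is also a Laurent polynomial. (This use of positivity is taken from [11, §7].) Divisibility by $f_j^k$ is precisely the condition for regularity on the exceptional curves over $D_j$. Together with Table 1, this proves (3).

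Write $(x,y,T)=(\Theta_1,\Theta_2,\Theta_3)$, with weights $(3,2,1)$. A polynomial relation among them holds in all chambers if it holds in one. At $\gamma=(1,0)$, $\gamma'=(0,1)$, their top parts are
$$\zeta P^3,\qquad \zeta P^2,\qquad (1+\zeta)P.\tag{4}$$
The monomials of a given weight which are at most linear in $x$ have top parts with different orders of vanishing at $\zeta=-1$. Those of weight at most 6 are therefore independent, and they form a basis of the 22-dimensional space $L_6$.

So $x^2$ is a combination of them. Comparing top parts weight by weight shows that the coefficients lie in $\mathcal A$, and that the weight 6 part of the relation is $xyT=x^2+y^3$.

At $\gamma=v_2$ the top parts are $w^{(-3,2)}$, $w^{(-1,2)}+w^{(-2,1)}$ and $w^{(-1,1)}$. Only $xyT$, $x^2$ and $T^5$ reach degree 10, and their top parts satisfy $xyT=x^2+T^5$. This fixes the coefficient of $T^5$.

Now add to $x$ a combination of $y,T^2,T,1$, to $y$ a combination of $T,1$, and to $T$ a constant. By Table 1 this preserves (A) and (B). Weight by weight, there is a unique such shift which removes $xy,\ xT^2,\ y^2T,\ yT^3,\ xT,\ yT^2$ and $x$ from the relation. We obtain
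$$\boxed{\,xyT=x^2+y^3+T^5+c_1y^2+(c_2T+c_3)y+c_4T^4+c_5T^3+c_6T^2+c_7T+c_8\,}\tag{5}$$
with $c_i\in\mathcal A$.

This normal form depends only on the pair $(S,D)$. It is the five-dimensional $E_8$ Seiberg–Witten curve, with Coulomb parameter $T$. The $c_i$ are known polynomials in the fundamental characters [18, Appendix B]; see also [19]. For example,
$$\begin{aligned}c_4&=\chi_{248}-248,\\ c_1&=\chi_{3875}-25\chi_{248}+2325,\\ c_5&=\chi_{30380}-3\chi_{3875}-170\chi_{248}+23405.\end{aligned}\tag{6}$$

All the $c_i$ vanish at $t=1$, as we can check directly. When points coincide we blow up repeatedly. Since $H^1(S,kD)=0$ for every $t$, the spaces $L_k$ specialize, and we may compute at $t=1$. In homogeneous coordinates $l_i$ the three points then lie on the line $l=l_1+l_2+l_3=0$, and we can take
$$x=\frac{l^{15}}{l_1^7l_2^5l_3^3},\qquad y=\frac{l^{10}}{l_1^5l_2^3l_3^2},\qquad T=\frac{l^6}{l_1^3l_2^2l_3}.$$
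These are regular on the exceptional curves, where $l$ has order 1 and $l_i$ has order at most $a_i$. They satisfy $xyT=x^2+y^3+T^5$.

## 3 $E_8$ flavour multiplets

### 3.1 Arbitrary charge

Fix $\gamma$ and the fugacities. Comparing powers of $P$ turns (5) into finitely many polynomial equations for finitely many series in $\zeta$. Section 2 supplies a solution obeying (A) and (B). We now show that there is no other.

Suppose that $\Theta_i$ and $\Theta_i'$ are two solutions, with series $F,F'\in1+\zeta\mathbb C[[\zeta]]$. Cover $-\infty\le\sigma\le\infty$ by finitely many closed intervals, in each of which $u_\sigma$ meets at most one sector edge. Choose them so that consecutive intervals overlap in a segment where $u_\sigma$ is inside a sector.

On each interval, two of the $H_i$ have a single dominant monomial. For these two,
$$\delta_i=\log(\Theta_i'/\Theta_i)$$
is a convergent Laurent series in $P$ of norm less than one. By (A), it contains no negative powers of $P$ on the first interval, and only negative powers on the last. Let $E$ be the largest norm of these pairs over all the intervals, and suppose $E>0$.

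On an overlap all three $\delta_i$ are defined. By Table 1, equation (5) reads $xyT=\mu(1+\epsilon)$ there. Here $\mu$ is one of $x^2,y^3,T^5$, and $\epsilon$ is a Laurent polynomial in $x,y,T$ whose terms have norm less than one. Divide this equation for one solution by that for the other, and take logarithms. Unless all the $\delta_i$ vanish, we get
$$\Bigl|\sum_ir_i\delta_i\Bigr|_\sigma<\max_i|\delta_i|_\sigma,\qquad r=(-1,1,1),\ (1,-2,1)\ \text{or}\ (1,1,-4).$$
No $r_i$ is zero. So a monomial of largest norm occurs in at least two of the $\delta_i$, and hence in the pairs belonging to both intervals.

Take a monomial $\zeta^aP^k$ which attains the norm $E$.

* If $k>0$, it does so at the right end of an interval other than the last. It then occurs on the next interval, where its norm exceeds $E$.
* If $k<0$, the same argument applies to the left.
* If $k=0$, it passes from each interval to the next, up to the last one. But the last interval has no constant term.

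Each case is impossible. Thus $E=0$, and the two solutions coincide.

**Theorem 1.** *For every primitive $\gamma$ and all fugacities, there is exactly one series $F\in1+\zeta\mathbb C[[\zeta]]$ for which (5) has a solution in $\mathbb C((\zeta))[P^{\pm1}]$ obeying (A) and (B). That solution is unique, and $F=F_\gamma$. Through (2), this determines every index $\Omega(n\gamma,\lambda)$.*

### 3.2 Multiples of the quark charge

For $\gamma=(1,0)$ the equations simplify. Put $s=\zeta/(1+\zeta)^2$. By (A),
$$T=(1+\zeta)P+b+\frac{A}{(1+\zeta)P},\qquad A=\frac Fs,\tag{7}$$
for some series $b$.

The solution defines a rational curve $C$ in $S$ with $C\cdot D=2$. At $P=\infty$ and $P=0$, the pair $(y/T^2,\,x/T^3)$ tends to $(s,\,s/(1+\zeta))$ and $(s,\,s\zeta/(1+\zeta))$. These are the two points where $y=sT^2$ meets $D$.

Hence the class $C-2D$ lies in the $E_8$ lattice $D^\perp$ and restricts trivially to $D$. The restriction sends $\lambda$ to $t^{\pm\lambda}$, which is injective for generic $t$. So $C$ belongs to $|2D|$. In other words, $y$ is a quadratic polynomial in $T$ on $C$:
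$$y=sT^2+\frac{\alpha}{\zeta}T-\frac{\beta}{\zeta^2}.\tag{8}$$
By specialization this holds for all fugacities.

The coefficients of $P$ and $P^0$ in (8) are $(1+\zeta)(2sb+\alpha/\zeta)$ and $s(b^2+2A)+\alpha b/\zeta-\beta/\zeta^2$. By (B), they must be $\zeta^{-1}+O(1)$ and $O(\zeta^{-1})$, and $b=\zeta^{-1}+O(1)$. Therefore $\alpha$ and $\beta$ are both $1+O(\zeta)$.

With $W=x-yT/2$, equation (5) becomes $W^2=G(T)$, where
$$G=\tfrac14y^2T^2-y^3-T^5-c_1y^2-(c_2T+c_3)y-c_4T^4-c_5T^3-c_6T^2-c_7T-c_8\tag{9}$$
and $y$ is given by (8). The involution of $P$ which fixes $T$ preserves $W^2$. It reverses the sign of $W$, because $W/T^3$ has opposite values at the two ends. It follows that
$$G=\bigl((T-b)^2-4A\bigr)\times(\text{a quadratic in }T)^2.$$

To locate the six roots, we rescale $T$ in two ways:
$$\begin{aligned}\zeta^{10}\,G(\tau/\zeta^2)&=\tau^4\bigl(\tfrac14(\tau+\alpha)^2-\tau\bigr)+O(\zeta),\\ \zeta^{6}\,G(\tau/\zeta)&=(\alpha\tau-\beta)^2\bigl(\tfrac14\tau^2-\alpha\tau+\beta\bigr)+O(\zeta).\end{aligned}$$
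There are two roots near each of $1/\zeta^2$, $2/\zeta$ and $1/\zeta$. The last pair is $b\pm2\sqrt A$, so the other two pairs are double roots.

By Hensel's lemma each pair is cut out by a quadratic factor. At $\zeta=0$ the two relevant discriminants are, up to units, $1-\alpha$ and $\alpha^2-\beta$. Their Jacobian at $\alpha=\beta=1$ is non-zero. The formal implicit function theorem therefore determines $\alpha$ and $\beta$, with coefficients polynomial in the $c_i$.

**Theorem 2.** *There is a unique pair $\alpha,\beta\in1+\zeta\,\mathbb Q[c_1,\dots,c_8][[\zeta]]$ for which the sextic (9) has double roots near $2/\zeta$ and $1/\zeta^2$. If $T_\pm$ are its other two roots, then*
$$F_{(1,0)}=\frac{\zeta\,(T_+-T_-)^2}{16\,(1+\zeta)^2}.\tag{10}$$

The expansion begins
$$F_{(1,0)}=1+(251+c_4)\,\zeta+(48875+357c_4+7c_1+c_5)\,\zeta^2+\cdots.$$
Using (6) and $\wedge^2\mathbf{248}=\mathbf{30380}+\mathbf{248}$, we find
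$$\Omega(1,0)=\mathbf{248}+3\times\mathbf 1,\qquad \Omega(2,0)=-2\,(\mathbf{3875}+2\times\mathbf{248}+4\times\mathbf 1).$$
So the multiplet of [3] occurs once, together with singlets of total index 3. The representations which appear are those allowed by the selection rule $\lambda^2\le n^2-n+2$ of [4,5,6].

### 3.3 The closed form

Now set all $c_i=0$, and put
$$y=\frac{T^2(1-\eta)}{12},\qquad \xi=\frac{1728}{T}-2.$$
Then $G=T^6(\eta^3-3\eta-\xi)/1728$. Equation (8) becomes $\eta=q(\xi)$, where $q$ is quadratic and $q(-2)=1-12s$.

The roots of $G$ are the intersections of this parabola with the cubic $\xi=\eta^3-3\eta$. Writing them in terms of $\eta$, we have
$$q(\eta^3-3\eta)-\eta=q_2\,(\eta^2-e\eta+e')^2(\eta^2+g\eta+g'),\tag{11}$$
where $q_2$ is the leading coefficient of $q$. In this subsection $e$ denotes the sum of the two double roots. They tend to $\eta=-2$ and $\eta=1$, so $e=-1+O(\zeta)$.

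After division by $q_2$, the coefficients of $\eta^5,\eta^4,\eta^2$ on the left of (11) are $0,-6,9$. This gives
$$g=2e,\qquad g'=3e^2-2e'-6,\qquad (e^2+e'+1)(e^2-e'-3)=0.$$
The last factor vanishes only if the two double roots have the same $\xi$, which they do not. Hence $e'=-1-e^2$ and $g'=5e^2-4$.

The coefficients of $\eta^3$ and $\eta$ then give $q_2^{-1}=-12e(e^2-1)^2$. Setting $\eta=1$ in (11), we obtain
$$s=\frac{e(5e-3)(e+1)}{144(e-1)^2}.$$

The simple roots are $\eta_\pm=-e\pm2\sqrt{1-e^2}$. They satisfy
$$(\eta_+-1)(\eta_--1)=(5e-3)(e+1),\qquad(\eta_++2)(\eta_-+2)=e(5e-4),$$
and $\xi_+-\xi_-=4(1-e^2)^{3/2}$. Since $T=1728/\bigl((\eta-1)^2(\eta+2)\bigr)$, equation (10) gives
$$F=\frac{20736\,(1-e)}{e(5e-3)^3(5e-4)^2}.$$
Finally we substitute $e=(u-1)/(u+1)$, so that $u=36\zeta+\cdots$. The result is
$$\boxed{\;\frac{\zeta}{(1+\zeta)^2}=\frac{u(1-u)(4-u)}{144\,(1+u)},\qquad F_{(1,0)}=\frac{5184\,(1+u)^5}{(1-u)(4-u)^3(9-u)^2}\;}\tag{12}$$

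Write $\Omega_n$ for $\Omega(n,0)$ at $t=1$. By (2),
$$N\,[(-\zeta)^N]\log F=-\sum_{n\mid N}n^2\,\Omega_n.\tag{13}$$
The first values are shown in Table 2.

| $n$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $\Omega_n$ | 251 | −8750 | 702000 | −77638500 |
| $(-1)^{n+1}\Omega_n/n$ | 251 | 4375 | 234000 | 19409625 |

*Table 2. Indices of charge $(n,0)$ obtained from (12).*

### 3.4 Growth of the indices

Let $\phi=(1+\sqrt5)/2$. The finite critical points of $s(u)$ are the roots of $(u+2)(u^2-3u+1)$, and the critical values are $1/4$, $-\phi/144$ and $s_c=1/(144\phi)$.

The branch $u(s)$ with $u(0)=0$ is therefore analytic in the disc $|s|<\phi/144$, slit along $s\ge s_c$. It reaches the critical point $u_c=\phi^{-2}$ at $s=s_c$. The zeros and poles of $F$ lie over $s=1/4$, over $s=\infty$, and on the other sheets over $s=0$. So $\log F$ is analytic in the same region.

As a function of $\zeta$, it follows that $\log F$ is analytic for $|\zeta|<1/100$, apart from a slit starting at $\zeta=1/\Lambda$. Here $\Lambda+2+\Lambda^{-1}=144\phi$. At that point,
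$$\frac{d\log F}{du}=\frac{15(7+\sqrt5)}{22},\qquad -\frac12\frac{d^2\log s}{du^2}=\frac{25+9\sqrt5}{10},\qquad \frac{d\log s}{d\log\zeta}=\sqrt{1-4s_c}.$$
Thus $\log F$ has a square root singularity with non-zero coefficient. The transfer theorem [20, Chapter VI] gives $[\zeta^n]\log F\sim C\,n^{-3/2}\Lambda^n$, with $C$ as below. After Möbius inversion of (13), the proper divisors of $n$ contribute only $O(\Lambda^{n/2})$.

**Theorem 3.** *At trivial fugacities, the generating function of the charges $(n,0)$ is given by (12), and*
$$\Omega_n\sim(-1)^{n+1}\,C\,n^{-5/2}\Lambda^n,\qquad \Lambda+\Lambda^{-1}=70+72\sqrt5,$$
*so that $\Lambda\approx230.99$. The constant is*
$$C=\frac{15(7+\sqrt5)}{44}\,\sqrt{\frac{10}{\pi(25+9\sqrt5)}}\;\Bigl(1-\frac1{36\phi}\Bigr)^{1/4}\approx0.833.$$

## 4 Conclusions

We have shown that the junction spectrum of the four-dimensional $E_8$ theory is determined by rational curves on the surface (5). For each primitive charge there is exactly one curve with the required leading terms, and its coefficients contain the indices of all multiples of that charge. For the quark charge the curve is a bitangent parabola. This gives the flavour content of the whole tower above the $\mathbf{248}$, its unflavoured generating function, and its exact rate of growth.

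The $E_7$ theory provides an independent check of the method, on which none of the above depends. There the parabola is replaced by a line $y=(\zeta+2+\zeta^{-1})T+y_0$ tangent to the curve $y^2T^2/4-y^3-yT^3=0$. One finds
$$F=\frac{\eta^4}{(\eta-6)^2(\eta-8)^2},\qquad \zeta+2+\zeta^{-1}=\frac{2\eta(\eta-6)}{\eta-8}.$$
The factors $\eta/(\eta-6)$ and $\eta/(\eta-8)$ solve equations (4.4) and (4.5) of [8], which were obtained from spectral networks.

We have computed indices only, and not the spins of the states. For rays other than $(1,0)$ and its rotations, we have given the equations and proved uniqueness, but we have not solved them in closed form.
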